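\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rm}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\newcommand{\calT}{\mathcal T}
\newcommand{\calM}{\mathcal M}
\newcommand{\calG}{\mathcal G}
\newcommand{\calE}{\mathcal E}
\newcommand{\calS}{\mathcal S}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Beam spreading for the Schr\"odinger equation\\ with stationary fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time behavior of the Schr\"odinger equation on $\Rm^d$ with a multiplicative Gaussian noise that is fractional in time, with any Hurst index $H\in(\frac12,1)$, and smooth, stationary and isotropic in space. The strength of the noise is fixed and arbitrary. Let $\beta=1+2H$. In every dimension, the kinetic energy divided by $t^{2/\beta}$ converges to an explicit deterministic constant. When $d\ge2$, the width of the wave is of exact order $t^{1+1/\beta}$, the rescaled momentum density tends to a profile $Ce^{-c|p|^\beta}$, and the rescaled Wigner function tends in probability to the fundamental solution of a kinetic Fokker--Planck equation. This is the counterpart, for paraxial beams in media with long-range correlations, of the $z^{3/2}$ spreading law. Unlike for white noise, no closed moment equations are available. The proof measures separately the momentum given to the wave by the slow part of the noise, and controls it by an induction on time scales.
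\end{abstract}

\section{Introduction}

We study the behavior as $t\to\infty$ of the solution to
\begin{equation}\label{SSE}
d\Psi=\tfrac i2\Delta\Psi\,dt-i\Psi\,dB_t,\qquad x\in\Rm^d,\qquad \Psi(0)=\Psi_0,
\end{equation}
where $B$ is the real centered Gaussian field with covariance
\begin{equation}\label{cov}
\E\{B(t,x)B(s,y)\}=\tfrac12\big(|t|^{2H}+|s|^{2H}-|t-s|^{2H}\big)R(x-y),\qquad \tfrac12<H<1 .
\end{equation}
This equation models a paraxial beam in a random medium whose correlations along the axis decay like $z^{2H-2}$. The variable $t$ stands for the distance of propagation $z$, and $d=2$ for a beam in physical space. Pinaud \cite{P} introduced the model and built a local pathwise theory, non-linear terms included, for noises that decay in $x$. He pointed out that this leaves aside the stationary covariances \eqref{cov} that motivate it. Gomez and Pinaud \cite{GP} then derived the linear equation from the wave equation, for a class of bounded media with stationary covariance, and named it the fractional It\^o--Schr\"odinger equation. Both works concern bounded distances. They leave open what the model predicts: how fast does the beam spread, and what shape does it take?

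For white noise, $H=\frac12$, the answer is classical. The mean Wigner function solves a closed transport equation, the momentum grows like $t^{1/2}$ and the width like $t^{3/2}$, see \cite{JK,FLM,HKOS}. For $H>\frac12$ no such equation is available, and the moment expansions of \cite{GP} give no control at large times. Anomalous effects of long-range correlations have been established in other models and in scaling limits with a small parameter \cite{BKR,G,BGS}. At fixed coupling, the long-time results we know of for colored noise rely on a Markov structure and concern the lattice or the torus \cite{Pil,KS,EKS}.

We answer the question for every $H\in(\frac12,1)$, with no small parameter. Set $\beta=1+2H$. For $d\ge2$,
\[
\text{momentum}\sim t^{1/\beta},\qquad \text{width}\sim t^{1+1/\beta},
\]
and at these scales the distribution of the wave in phase space converges to a deterministic limit. The law of the modulus of the momentum is obtained for $d=1$ as well. The force at a fixed point integrates to a quantity of size $t^H$, so one might expect long memory to speed up the spreading. It slows it down, and the limit is Markovian. The reason is that a wave of momentum $u$ crosses a correlation length in a time $1/u$, during which it receives an impulse of size $u^{-H}$. If these impulses add up independently, the momentum diffuses at rate $u^{1-2H}$, and it changes by an amount $u$ in a time $u^\beta$.

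Three difficulties stand in the way of a proof. The wave is scattered about $u^2$ times during the time $u^\beta$, far beyond the kinetic regime. It is correlated with the future of the noise, by a kernel that is not integrable. Finally, it starts at momenta of order one, where nothing is perturbative. We split the noise into a fast part, with memory slightly longer than $1/u$, and a slow part. The momentum given by the slow part is read off from the dependence of the propagator on a translation of that part alone. A Gaussian integration by parts bounds this momentum as long as the wave does not return to places it has visited. The same bound for the whole noise shows that the wave does not return for a longer time, and an induction reaches all times $u^\theta$, $\theta<\beta$. These are estimates on the propagator in norms built on the trace per unit volume, and they apply however the wave is correlated with the noise. The fast part is then handled by a martingale argument, and low momenta by the mean ergodic theorem.

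Several of these ideas have precedents. The absence of returns is central to the work of Kesten and Papanicolaou \cite{KP} on classical stochastic acceleration. Operator bounds on Dyson terms and the iterative extension of time scales are used for weak static potentials in \cite{Her,BDH}. Translating a part of the noise is analogous to inserting a counting field \cite{LL}. The construction of the solution by iterated integrals was suggested in \cite{P} and carried out for another noise in \cite{GP}.

Section \ref{prelim} collects the tools and section \ref{main} states the theorem. Sections \ref{prop} and \ref{diff} treat high momenta, and section \ref{back} completes the proof.

\section{Preliminaries}\label{prelim}

\noindent\textbf{Notation.} We write $(f,g)=\int\bar fg$ and $\|f\|$ for the product and norm of $L^2(\Rm^d)$, and $\hat f,\check f$ for the unitary Fourier transform and its inverse. The letter $p$ denotes both $-i\nabla$ and the Fourier variable. For a symbol $F$ we define $\tilde F$ by $F(p)=\int\tilde F(y)e^{iy\cdot p}dy$. We set $\jb k=(1+|k|^2)^{1/2}$, $S(t)=e^{-it|p|^2/2}$ and $A^{(k)}=e^{ik\cdot x}Ae^{-ik\cdot x}$, so that $g(p)^{(k)}=g(p-k)$. The Hilbert space $\Sigma^N$ consists of the $f$ with $\jb x^Nf,\jb p^Nf\in L^2$. The function $\chi_0$ is smooth, radial, equal to $1$ for $|p|\le1$ and to $0$ for $|p|\ge2$.

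\medskip
\noindent\textbf{Fractional noise.} Throughout, $H\in(\frac12,1)$, $\beta=1+2H$, and
\begin{equation}\label{hyp}
R(x)=\int e^{ik\cdot x}\rho(k)\,dk,\qquad \rho\in\calS(\Rm^d)\text{ radial},\quad\rho\ge0,\quad\rho\not\equiv0 .
\end{equation}
The noise $V=\partial_tB$, defined for $t\in\Rm$, has covariance $\gamma(t-s)R(x-y)$, where
\[
\gamma(t)=H(2H-1)|t|^{2H-2}=c_H\int_0^\infty\big(1-|t|/\lambda\big)_+\lambda^{2H-3}d\lambda,\qquad c_H>0 .
\]
We use two splittings $V=V_1+V_2$ into independent Gaussian noises with covariances $\gamma_j(t-s)R(x-y)$. The \emph{trivial splitting} is $V_1=0$. In the \emph{splitting at scale $\ell$}, $\gamma_1$ is the part $\lambda\le\ell/2$ of the integral and $\gamma_2$ is the rest. Both are non-negative and positive definite, and
\begin{equation}\label{split}
\operatorname{supp}\gamma_1\subset[-\ell/2,\ell/2],\qquad\int\gamma_1\le C\ell^{2H-1},\qquad\gamma_2\le C\ell^{2H-2}.
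\end{equation}
Our conclusions depend only on the law of $V$, so we may work on the canonical space $\Omega$ of $(V_1,V_2)$.

\medskip
\noindent\textbf{The propagator.} The integral in \eqref{SSE} is a pathwise Riemann--Stieltjes (Young) integral, as in \cite{P,GP}. The four lemmas of this section are proved in the appendix.

\begin{lemma}\label{exist}
For data in $\calS(\Rm^d)$ at time $s$, equation \eqref{SSE} has almost surely a unique solution that is locally $\nu$-H\"older with values in $\Sigma^N$ for all $N$ and $\nu<H$. It is given by a unitary propagator $U(t,s)$, which depends only on the noise between $s$ and $t$. For $t\ge s$ we have $U(t,s)=S(t-s)\sum_{n\ge0}I_n$, with $I_0=1$ and
\[
I_n=(-i)^n\int_{s<r_1<\dots<r_n<t}V\big(r_n,x+(r_n-s)p\big)\cdots V\big(r_1,x+(r_1-s)p\big)\,dr .
\]
On Schwartz data, these terms and their sum are limits in $L^2(\Omega,\Sigma^N)$ of those for a mollified noise.
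\end{lemma}

Since $V(-t)$ has the law of $V(t)$, complex conjugation turns estimates for $t\ge s$ into estimates for $t\le s$.

\begin{lemma}\label{pos}
For $\Psi_0\in\calS$, $p_0\in\Rm^d$ and integers $n\ge1$, almost surely,
\[
\big\||x-tp_0|^n\Psi(t)\big\|^{1/n}\le C_n\big\||x|^n\Psi_0\big\|^{1/n}+C_n\int_0^t\big\||p-p_0|^n\Psi(s)\big\|^{1/n}ds .
\]
\end{lemma}

Given $j\in\{1,2\}$, let $U^y$ and $I_n^y$ be obtained by replacing $V_j(t,x)$ with $V_j(t,x+y)$.

\begin{lemma}\label{ibp}
Let $t_0\le t_1\le t_2$. Let $\calG$ be generated by linear functionals of $(V_1,V_2)$ that are independent of $V_j$ on a neighborhood of $[t_1,t_2]$. For $\calG$-measurable $\varphi,\phi$ in the unit ball of $L^2$, set $\varphi_t=U(t,t_0)\varphi$, $\phi_t=U^y(t,t_0)\phi$ and
\[
b_t=\int_{t_0}^t\gamma_j(t-s)\int\rho(k)(e^{-ik\cdot y}-1)\Big[\big(\varphi_t,U^y(t,s)^{(k)}\phi_s\big)+\big(U(t,s)^{(k)}\varphi_s,\phi_t\big)\Big]dk\,ds .
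\]
Then $\E\big\{(\varphi_{t_2},\phi_{t_2})-(\varphi_{t_1},\phi_{t_1})-\int_{t_1}^{t_2}b_t\,dt\,\big|\,\calG\big\}=0$.
\end{lemma}

\noindent\textbf{Covariant operators.} A random operator $A$ is covariant if translating both $V_1$ and $V_2$ by $y$ changes it into $e^{iy\cdot p}Ae^{-iy\cdot p}$. Examples are $g(p)$, $U(t,s)$ and $U^y(t,s)$. The essentially bounded covariant operators form a von Neumann algebra $\calM$, with norm $\|\cdot\|_\infty$. For $A\in\calM$, the mean $\E A$ is a Fourier multiplier $m_A(p)$, and $\calT(A)=\int m_A(p)dp$ is $(2\pi)^d$ times the trace per unit volume. The norms $\|A\|_q=\calT(|A|^q)^{1/q}$ define spaces $L^q(\calM)$. They are invariant under adjoints and satisfy the H\"older and interpolation inequalities, see \cite{DG,PX}. The space $L^2(\calM)$, with product $\jb{A,A'}=\calT(A^*A')$, is a space of covariant kernels, and for deterministic $g$,
\begin{equation}\label{HS}
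\|A\|_2^2=(2\pi)^d\,\E\int|A(x,0)|^2dx,\qquad\|Ag(p)\|_2^2=\E\|A\check g\|^2,\qquad\|g(p)\|_q=\|g\|_{L^q}.
\end{equation}

Let $\Theta_y$ be the trace-preserving automorphism of $\calM$ that replaces $V_2(t,x)$ by $V_2(t,x+y)$. On $L^2(\calM)$ it is a unitary group, $\Theta_y=e^{iy\cdot J}$. We call $J$ the \emph{impulse} of $V_2$. It commutes with left and right multiplication by $g(p)$. The multiplier $F(J)=\int\tilde F(y)\Theta_y\,dy$ has norm at most $\|\tilde F\|_{L^1}$ on every $L^q(\calM)$, $q\le\infty$. Since $\Theta_y$ is multiplicative, if $A$ and $A'$ have $J$-spectrum in the centered balls of radii $r$ and $r'$, then $AA'$ has $J$-spectrum in that of radius $r+r'$. For the trivial splitting, $JA=[p,A]$.

We say that $A$ \emph{has size $c$} if $\|Ag(p)\|_q+\|g(p)A\|_q\le C_q\,c\,\|g\|_{L^q}$ for all even integers $q\ge2$ and all $g$.

\begin{lemma}\label{short}
Let $h=t-s\in[0,1]$, $U=U(t,s)$, $S=S(h)$ and
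\[
\calE^k=\calE^k(t,s)=U^{(k)}-e^{ih(k\cdot p-|k|^2/2)}U .
\]
The following hold uniformly in $h,k,y$ and in the splitting.
\begin{itemize}
\item[(a)] $U-S$ has size $h^H$, and $U-S-SI_1$ has size $h^{2H}$.
\item[(b)] $\calE^k$ has size $|k|h^{1+H}$.
\item[(c)] For each multi-index $n$, $J^nU$ and $J^n\calE^k$ have size $1$.
\item[(d)] $U^*U^y-1$ has size $|y|h^H$, and $U^*U^y-1-(I_1^y-I_1)$ has size $|y|h^{2H}$.
\item[(e)] If $u\ge1$ and $|g|\le\un(u/C\le|p|\le Cu)$, then $\|I_1g(p)\|_q\le C_qu^{d/q}u^{1/2-H}$ for even $q$.
\end{itemize}
\end{lemma}

\section{Main result}\label{main}

For $p\ne0$ define
\begin{equation}\label{defD}
D(p)=-\int_0^\infty\gamma(s)\nabla^2R(sp)\,ds,\qquad L=\nabla_p\cdot D(p)\nabla_p .
\end{equation}
By isotropy, with $e=p/|p|$,
\[
D(p)=|p|^{1-2H}\big(a\,e\otimes e+\kappa(1-e\otimes e)\big),\qquad
a=\tfrac12\Gamma(2H+1)\sin(\pi H)\int|k_1|^{3-2H}\rho(k)\,dk,
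\]
and $\kappa=a/(2-2H)$. The value of $a$ comes from the cosine transform of $\gamma$, and that of $\kappa$ from an integration by parts in $s$. The operator $L$ is homogeneous of degree $-\beta$, and
\begin{equation}\label{Lpow}
L|p|^{n\beta}=an\beta\big(d+(n-1)\beta\big)|p|^{(n-1)\beta}.
\end{equation}
Let $f_*$ be the probability density on $\Rm^d$ proportional to $\exp(-|p|^\beta/(a\beta^2))$. For $d\ge2$ we also consider, with $W$ a Brownian motion,
\begin{equation}\label{SDE}
dX_t=P_t\,dt,\quad dP_t=\dv D(P_t)\,dt+\sqrt{2D(P_t)}\,dW_t,\quad X_0=P_0=0,\quad\int_0^1\frac{dt}{|P_t|^{2H}}<\infty .
\end{equation}
The Wigner function of the solution is
\[
\mathcal W_t(x,p)=(2\pi)^{-d}\int e^{ip\cdot y}\,\Psi(t,x-\tfrac y2)\overline{\Psi(t,x+\tfrac y2)}\,dy .
\]

\begin{theorem}\label{th1}
Let $H\in(\frac12,1)$, assume \eqref{hyp}, and let $\Psi_0\in\calS(\Rm^d)$ with $\|\Psi_0\|=1$. Let $g$ be a continuous function of polynomial growth. The following limits hold in $L^1(\Omega)$ as $t\to\infty$.

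(i) If $d\ge2$, or if $d=1$ and $g$ is even,
\[
\int g\big(p/t^{1/\beta}\big)|\hat\Psi(t,p)|^2dp\longrightarrow\int g f_* .
\]
In particular, in every dimension,
\[
\frac{\|\nabla\Psi(t)\|^2}{t^{2/\beta}}\longrightarrow(a\beta^2)^{2/\beta}\,\frac{\Gamma((d+2)/\beta)}{\Gamma(d/\beta)} .
\]

(ii) If $d\ge2$, then \eqref{SDE} has a continuous weak solution on $[0,1]$, unique in law, and $0<\E|X_1|^2<\infty$. Moreover, for all $\Phi\in\calS(\Rm^{2d})$,
\[
\int\Phi\Big(\frac x{t^{1+1/\beta}},\frac p{t^{1/\beta}}\Big)\mathcal W_t\,dx\,dp\longrightarrow\E\Phi(X_1,P_1),\qquad
\int g\Big(\frac x{t^{1+1/\beta}}\Big)|\Psi(t,x)|^2dx\longrightarrow\E g(X_1).
\]
\end{theorem}

No average over the medium is taken on the left-hand sides, so the beam is statistically stable. As an example, correlations decaying like $z^{-1/3}$ correspond to $H=\frac56$ and give a width $z^{11/8}$. Setting formally $H=\frac12$ in (i) returns the white noise rate $-\Delta R(0)$.

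\begin{remark}\rm
By unitarity and density, the limits with $\Phi$ or with bounded $g$ hold for all normalized $\Psi_0\in L^2$. For $d=1$ we do not identify the sign of the momentum, nor therefore the law of the position. Anisotropic media, non-linear terms and $H<\frac12$ are not treated.
\end{remark}

The heart of the proof is Proposition \ref{dynkin}. It says that observables supported at momenta of order $u$ evolve according to $L$, with an error that is a negative power of $u$, whatever the past of the wave.

\section{Propagation at high momentum}\label{prop}

In this section and the next, $u$ is a large parameter, and $|p|\asymp u$ means $u/C\le|p|\le Cu$ for an arbitrary fixed $C$. We set
\[
\delta=\frac{(2H-1)^2}{96H},\qquad\alpha=(1-H)\delta,\qquad\ell=u^{\delta-1},\qquad\text{so that}\quad2\alpha<\delta<\tfrac1{96}.
\]
An operator is \emph{negligible} if $\|A\|_2=O(u^{-\infty})$, that is $O(u^{-N})$ for all $N$. This is preserved by adjoints, by uniformly bounded covariant factors, and by sums of polynomially many terms. We write $A\prec c$ if $\|A\|_q\le C_qu^{d/q}c$ for all even $q$. Thus an operator of size $c$, cut off to $|p|\le Cu$, is $\prec c$. If $A\prec c$ and $\|Y\|_\infty\le C$, then for all $\eps,N>0$,
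\begin{equation}\label{dom}
\|AY\|_2\le\|A\|_q\|Y\|_2^{1-2/q}\|Y\|_\infty^{2/q}\le C_{\eps,N}\,u^\eps c\,\big(\|Y\|_2+u^{-N}\big),
\end{equation}
by taking $q$ large. No independence between $A$ and $Y$ is needed.

\subsection{Ballistic motion}

Given $p_0$, let $\Pi_r=\un(|p-p_0|\le r)$. For $\theta\ge0$ and $0<\sigma<1$, consider the property
\[
\mathbf P(\theta,\sigma):\quad(1-\Pi_{u^\sigma})U(t,s)\Pi_1\text{ is negligible, uniformly in }|p_0|\asymp u,\ |t-s|\le u^\theta .
\]

\begin{lemma}\label{ball}
(a) $\mathbf P(0,\sigma)$ holds for all $\sigma\in(0,1)$.

(b) $\mathbf P(\theta,\sigma)$ implies $\mathbf P(\theta+\lambda,\sigma')$ whenever $\lambda>0$ and $\sigma+\lambda<\sigma'<1$.

(c) If $\mathbf P(\theta,\sigma)$ holds and $\eps>0$, then $\int\rho(k)e^{-ik\cdot y}U(t,s)^{(k)}\Pi_{u^\sigma}\,dk$ is negligible, uniformly in $|p_0|\asymp u$, $u^{\eps-1}\le t-s\le u^\theta$ and $|y|\le u^{\eps/2}$.
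\end{lemma}

\begin{proof}
Lemma \ref{short}(c) with the trivial splitting gives, for $|t-s|\le1$,
\begin{equation}\label{unit}
\|(1-\Pi_{r'+r})U(t,s)\Pi_{r'}\|_2\le C_N(r')^{d/2}r^{-N},
\end{equation}
which proves (a). For unitaries $U_j$ and projections $Q_j$ in $\calM$, telescoping gives
\begin{equation}\label{tele}
\|(1-Q_n)U_n\cdots U_1Q_0\|_2\le\sum_{j=1}^n\|(1-Q_j)U_jQ_{j-1}\|_2 .
\end{equation}
For (b), cut the time interval into $n\le u^\lambda+1$ pieces of length at most $u^\theta$ and take $Q_j=\Pi_{1+j(u^\sigma+1)}$. All these balls lie in $|p|\asymp u$. Covering them by unit balls shows that each term of \eqref{tele} is negligible.

For (c), take $s=0$. By \eqref{unit} and \eqref{tele} with $n=\lceil t\rceil$,
\[
\|(1-\Pi_{1+nr})U(t,0)\Pi_1\|_2\le C_N\,n(nr)^{d/2}r^{-N},\qquad r\ge1 .
\]
Hence $\||p-p_0|^mU(t,0)\Pi_1\|_2$ is bounded by a power of $u$ for each $m$. The Cauchy--Schwarz inequality and $\mathbf P(\theta,\sigma)$ improve this bound to $C_mu^{m\sigma}$, for all $t\le u^\theta$. Let $\chi$ be supported in $|p-p_0|\le1$ with derivatives bounded independently of $u$, and let $\phi_t=U(t,0)\check\chi$. Lemma \ref{pos} and Minkowski's inequality in $L^{2m}(\Omega)$ give
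\[
\E\big\||x-tp_0|^m\phi_t\big\|^2\le C_m(1+tu^\sigma)^{2m}.
\]
For $t\ge u^{\eps-1}$, the ratio $tu/(1+tu^\sigma)$ exceeds a positive power of $u$. So the mean mass of $\phi_t$ in $|x|\le t|p_0|/2$ is $O(u^{-\infty})$. Outside this ball, $R(x-y)=O(u^{-\infty})$. The kernel of $A^{(k)}$ is $e^{ik\cdot(x-x')}A(x,x')$, and \eqref{HS} yields
\[
\Big\|\int\rho(k)e^{-ik\cdot y}\big(U(t,0)\chi(p)\big)^{(k)}dk\Big\|_2^2=\E\|R(\cdot-y)\phi_t\|^2=O(u^{-\infty}).
\]
By a partition of unity, the same bound holds for a function $\chi$ equal to $1$ on $|p-p_0|\le2u^\sigma$. For that function, $(U\chi)^{(k)}\Pi_{u^\sigma}=U^{(k)}\Pi_{u^\sigma}$ when $|k|\le u^\sigma$. Larger $k$ contribute a negligible term.
\end{proof}

\subsection{The impulse of the noise}

Set $\nu=0$ for the trivial splitting and $\nu=2\alpha$ for the splitting at scale $\ell$. In both cases, for $\eps>0$,
\begin{equation}\label{rate}
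\int_0^{u^{\eps-1}}\gamma_2(s)\,ds\le Cu^{2-\beta-\nu+\eps}.
\end{equation}
The next lemma says that the impulse grows at most diffusively while the motion is ballistic.

\begin{lemma}\label{imp}
Assume $\mathbf P(\theta,\sigma)$, and let $\max\{0,1-\frac12(\beta+\nu-\theta)\}<\varsigma<1$. Then $\un(|J|>u^\varsigma)\big(U(t,s)\Pi_1\big)$ is negligible, uniformly in $|p_0|\asymp u$ and $|t-s|\le u^\theta$.
\end{lemma}

\begin{proof}
Let $r=u^\varsigma$, $A_t=U(t,0)\Pi_1$, and
\[
m_j=\sup_{0\le t\le u^\theta}\|\un(|J|>4jr)A_t\|_2^2\le C,\qquad j\ge1 .
\]
Fix $j$. Let $F,G$ be dilates by $r$ of fixed smooth functions with values in $[0,1]$, such that
\[
\begin{aligned}
&F(\zeta)=0\ \text{ for }|\zeta|\le(4j+3)r,&\quad&F(\zeta)=1\ \text{ for }|\zeta|\ge(4j+4)r,\\
&G(\zeta)=0\ \text{ for }|\zeta|\le4jr,&&G(\zeta)=1\ \text{ for }|\zeta|\ge(4j+1)r .
\end{aligned}
\]
Set $F_k=F(\cdot-k)-F$. By \eqref{HS}, Lemma \ref{ibp} applied to $V_2$ with $\calG$ trivial computes the derivative of $\jb{A_t,\Theta_yA_t}$. Integrating against the Fourier transform of $F-1$, we find
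\begin{equation}\label{exact}
\frac d{dt}\jb{A_t,F(J)A_t}=2\Re\int_0^t\gamma_2(t-s)\int\rho(k)\big\langle F_k(J)A_t,\,U(t,s)^{(k)}A_s\big\rangle dk\,ds .
\end{equation}
Also $F(J)A_0=0$. Let $0<\eps<\frac13$ and $h_0=u^{\eps-1}$. Recall that $A_s-\Pi_{u^\sigma}A_s$ is negligible.

Suppose first that $t-s\ge h_0$. The operator $F_k(J)$ is the integral of $(e^{-ik\cdot y}-1)\Theta_y$ against a function of bounded $L^1$ norm, whose mass in $|y|>u^{\eps/2}$ is $O(u^{-\infty})$. Lemma \ref{ball}(c) then shows that the integral in $k$ in \eqref{exact} is $O(u^{-\infty})$.

Suppose now that $h=t-s\le h_0$. We may restrict to $|k|\le r$, and then $F_k$ vanishes on $|\zeta|\le(4j+2)r$. Write
\[
U(t,s)^{(k)}A_s=e^{ih(k\cdot p-|k|^2/2)}A_t+\calE^k(t,s)A_s .
\]
As $J$ commutes with left multiplication by $p$, the first term produces the quadratic form of the multiplier
\[
2\int_{|k|\le r}\rho(k)F_k(J)\cos\big(hk\cdot p-h|k|^2/2\big)dk .
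\]
We have $F_k=-k\cdot\nabla F+O(|k|^2r^{-2})$, and $\rho(k)k\cos(hk\cdot p)$ is odd. So the multiplier is $O(r^{-2}+h_0r^{-1})=O(u^\eps r^{-2})$, and this term is at most $Cu^\eps r^{-2}m_j$.

In the second term we may replace $\calE^k$ by $\calE'=\chi_0(4J/r)(\calE^k\Pi_{u^\sigma})$, with a negligible error by Lemma \ref{short}(c). By Lemma \ref{short}(b), $\calE'\prec|k|h_0^{1+H}$. The product of $\calE'$ and $(1-G)(J)A_s$ has spectrum in $|\zeta|\le(4j+\frac32)r$, so it is orthogonal to $F_k(J)A_t$. Since $\|G(J)A_s\|_\infty\le C$, inequality \eqref{dom} bounds what remains by
\[
\|F_k(J)A_t\|_2\,\|\calE'\,G(J)A_s\|_2\le C|k|^2r^{-1}u^\eps h_0^{1+H}\big(m_j+u^{-N}\big).
\]
As $u^\eps h_0^H\le1$, the integral in $k$ is again at most $Cu^\eps r^{-2}(m_j+u^{-N})$.

Integrating \eqref{exact} and using \eqref{rate}, we get for every $N$
\[
m_{j+1}\le C_{j,N}\big(u^{\theta+2-\beta-\nu-2\varsigma+2\eps}\,m_j+u^{-N}\big).
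\]
The exponent is negative for small $\eps$. Hence for every $N$ there is $j$ with $m_j=O(u^{-N})$. Applying this with a slightly smaller $\varsigma$ absorbs the factor $4j$ and ends the proof.
\end{proof}

\begin{proposition}\label{conf}
Let $\chi$ be the indicator of a subset of $\{|p|\asymp u\}$.

(i) Let $\theta<\beta$, and let $\chi'$ be the indicator of a set at distance at least $u/C$ from the first. Then $\chi'(p)U(t,s)\chi(p)$ and $\chi(p)U(t,s)\chi'(p)$ are negligible, uniformly in $|t-s|\le u^\theta$.

(ii) For the splitting at scale $\ell$, uniformly in $|t-s|\le u^{\beta-\alpha}$ and $y$, the operator $(\Theta_y-1)(U(t,s)\chi(p))$ is the sum of a negligible operator and of an operator $A$ with $\|A\|_\infty\le C|y|u^{1-4\alpha/3}$.
\end{proposition}

\begin{proof}
Call $\theta$ ballistic if $\mathbf P(\theta,\sigma)$ holds for some $\sigma<1$. By Lemma \ref{ball}(a), $0$ is ballistic. Let $\theta<\beta$ be ballistic. Lemma \ref{imp} with the trivial splitting gives $\mathbf P(\theta,\sigma)$ for every $\sigma>\max\{0,1-\frac12(\beta-\theta)\}$. By Lemma \ref{ball}(b), $\theta+\lambda$ is then ballistic for $0<\lambda<\min\{1,\frac12(\beta-\theta)\}$. Any $\theta<\beta$ is reached in finitely many steps. Covering by unit balls and taking adjoints proves (i).

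For (ii), apply Lemma \ref{imp} with $\theta=\beta-\alpha$, $\nu=2\alpha$ and $\varsigma=1-\frac43\alpha$. With $r=u^\varsigma$, it shows that $U\chi-\chi_0(J/r)(U\chi)$ is negligible. The norm of $(\Theta_y-1)\chi_0(J/r)$ on $\calM$ is at most $C|y|r$.
\end{proof}

\section{Diffusion at high momentum}\label{diff}

\begin{proposition}\label{dynkin}
Let $f\in C_c^\infty(\Rm^d\setminus\{0\})$, $u\ge1$ and $F=f(p/u)$. Let $0\le s\le t$, let $\varphi$ be a function of the noise before time $s$ with $\|\varphi\|\le1$, and set $\varphi_r=U(r,s)\varphi$. Then
\[
\Big\|(\varphi_t,F\Psi(t))-(\varphi_s,F\Psi(s))-\int_s^t\big(\varphi_r,(LF)\Psi(r)\big)dr\Big\|_{L^2(\Omega)}\le Cu^{-\alpha/3}\Big(1+\frac{t-s}{u^\beta}\Big),
\]
where $C$ does not depend on $u,s,t,\varphi$.
\end{proposition}

\begin{proof}
The claim is trivial for bounded $u$. By subdivision, it is enough to prove the bound $Cu^{-4\alpha/3}$ on an interval $[s,s+\tau]$ with $\tau\le u^{\beta-\alpha}$. From now on $t$ ranges over this interval. We use the splitting at scale $\ell$, and $U^y$ refers to the translation of $V_1$.

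\medskip
\emph{Step 1: removing the slow noise.} Let $f$ be supported in $C_0^{-1}\le|p|\le C_0$. For $i=1,2$, let $\chi_i$ be the projection on $(2^iC_0)^{-1}\le|p|/u\le2^iC_0$. Define
\[
\phi_t=U(t,s)\chi_1\Psi(s),\qquad\phi_t^y=U^y(t,s)e^{iy\cdot p}\chi_1\Psi(s)=e^{iy\cdot p}\big(\Theta_{-y}U(t,s)\big)\chi_1\Psi(s).
\]
For covariant $A$, \eqref{HS} gives $\E\|A\Psi(s)\|^2=\|AU(s,0)\hat\Psi_0(p)\|_2^2$. So negligible operators send $\Psi(s)$ to vectors of mean square norm $O(u^{-\infty})$, and by \eqref{dom},
\begin{equation}\label{dom2}
A\prec c\quad\Longrightarrow\quad\big(\E\|A\phi_t^y\|^2\big)^{1/2}\le C_\eps u^\eps c .
\end{equation}
Both statements are uniform in $s$. By Proposition \ref{conf}(i), which also applies to $U^y$, we may replace $\Psi(t)$ by $\phi_t$ in the claim, and $\phi_t^y$ by $\chi_2\phi_t^y$ whenever convenient.

We denote by $O_2(c)$ a random scalar or vector of $L^2(\Omega)$ norm at most $Cc\jb{uy}^3$. Proposition \ref{conf}(ii) gives
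\begin{equation}\label{slow}
\big(\E\|\phi_t^y-e^{iy\cdot p}\phi_t\|^2\big)^{1/2}\le C\jb{uy}u^{-4\alpha/3}.
\end{equation}
We have $Le^{iy\cdot p}=\lambda_ye^{iy\cdot p}$, where $\lambda_y=-y\cdot Dy+iy\cdot\dv D$ satisfies $|\chi_2\lambda_y|\le Cu^{-\beta}\jb{uy}^2$. Let $Z_t=(\varphi_t,\phi_t^y)$. We shall prove that
\begin{equation}\label{goal}
Z_{s+\tau}-Z_s-\int_s^{s+\tau}(\varphi_t,\chi_2\lambda_y\phi_t^y)\,dt=O_2(u^{-4\alpha/3}).
\end{equation}
By \eqref{slow}, the same then holds with $e^{iy\cdot p}\phi_t$ in place of $\phi_t^y$. Integrating against $\tilde F(y)$ gives the claim, since $\int|\tilde F(y)|\jb{uy}^3dy\le C$.

\medskip
\emph{Step 2: the drift.} For $t\ge s+\ell$, let $b_t$ be as in Lemma \ref{ibp} for $V_1$ and the pair $\varphi_t,\phi_t^y$. By \eqref{split} it does not depend on the choice of $t_0\in[s,t-\ell]$. Replace each conjugated propagator in $b_t$ by its leading part from Lemma \ref{short}. The errors have the form $(\varphi_t,\calE^k\phi^y_{t'})$, with $\calE^k$ built from $U^y$, and $(\varphi_{t'},(\calE^k)^*\phi_t^y)$, where $t-t'\le\ell$. Lemma \ref{short}(b), \eqref{split} and \eqref{dom2} give
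\[
b_t=(\varphi_t,m_y(p)\phi_t^y)+O_2(u^{\eps-1}\ell^{3H}),
\]
\[
m_y(p)=2\int_0^\infty\gamma_1(h)\int\rho(k)(e^{-ik\cdot y}-1)\cos\big(hk\cdot p-h|k|^2/2\big)dk\,dh .
\]
Here $u^{-1}\ell^{3H}=u^{-\beta-H(1-3\delta)}$. Expand $e^{-ik\cdot y}-1$ to second order, write the cosine as $\cos(hk\cdot p)+\frac12h|k|^2\sin(hk\cdot p)+O(h^2|k|^4)$, and drop the terms that are odd in $k$. If $D_1$ is defined by \eqref{defD} with $\gamma_1$, we obtain
\[
m_y=-y\cdot D_1y+iy\cdot\dv D_1+O\big(\ell^{2H-1}(|y|\ell^2+|y|^3)\big).
\]
The remainder is $O(u^{-\beta-1+3\delta}\jb{uy}^3)$. For $|p|\asymp u$, the bound on $\gamma_2$ and the decay of $R$ give
\[
|D-D_1|+u|\dv(D-D_1)|\le C\ell^{2H-2}u^{-1}=Cu^{2-\beta-2\alpha}.
\]
Therefore
\begin{equation}\label{drift}
b_t=(\varphi_t,\chi_2\lambda_y\phi_t^y)+O_2(u^{-\beta-2\alpha}),\qquad\text{and in particular }b_t=O_2(u^{-\beta}).
\end{equation}

\medskip
\emph{Step 3: the wave is not concentrated.} Let $c(\phi)$ be the supremum of $\|\phi\|_{L^2(Q)}$ over unit cubes $Q$. We claim that
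\begin{equation}\label{nonconc}
\int_s^{s+\tau}\E\,c(\phi_t^y)\,dt\le Cu^{\beta-\alpha-2\delta}.
\end{equation}
Define $h$ by $h^{2H}=u^{1/2-H}$, so that $h^{2H-1}=u^{-24\delta}$. By Lemma \ref{short}(a) and (e), $(U^y-S)\chi_2\prec h^{2H}$ on intervals of length at most $h$. Telescoping, with the free factors on the right, gives $(U^y-S)\chi_2\prec u^{-12\delta}$ on intervals of length at most $w=u^{12\delta}$. By \eqref{dom2}, on such an interval $\phi_t^y$ is within $Cu^{\eps-12\delta}$, in mean square, of a free wave of norm at most one. We have $c(\phi)\le\|\phi\|_{L^q}$ for $q=2+4/d\le6$. The Strichartz inequality $\int_\Rm\|S(t)\phi\|_{L^q}^qdt\le C\|\phi\|^q$ thus bounds the integral of $c$ along the free wave by $Cw^{5/6}=Cwu^{-2\delta}$. Summing over at most $2u^{\beta-\alpha}/w$ intervals proves \eqref{nonconc}.

\medskip
\emph{Step 4: the fluctuations.} Let $t_i=s+i\ell$. For $i\ge1$ with $t_{i+1}\le s+\tau$, set
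\[
\xi_i=Z_{t_{i+1}}-Z_{t_i}-\int_{t_i}^{t_{i+1}}b_t\,dt .
\]
The two remaining end intervals contribute $O_2(u^{\eps-1}\ell^H)$ to \eqref{goal}, by Lemma \ref{short}(d). Let $\calG_i$ be generated by all of $V_2$ and by $V_1$ before $t_i$. Then $\xi_i$ is $\calG_{i+1}$-measurable, and $\E\{\xi_i|\calG_{i-1}\}=0$ by Lemma \ref{ibp}. Hence $\E|\sum\xi_i|^2\le3\sum\E|\xi_i|^2$.

Apply Lemma \ref{short}(d) on $[t_{i-1},t_{i+1}]$ and on $[t_{i-1},t_i]$, and subtract. With \eqref{dom2} and \eqref{drift} this gives $\xi_i=\zeta_i+O_2(u^{\eps-1}\ell^{2H})$, where
\[
\zeta_i=-i\int_{t_i}^{t_{i+1}}\!\!\int\big(V_1(t,x+y)-V_1(t,x)\big)n_t(x)\,dx\,dt,
\]
\[
n_t=\overline{S(t-t_{i-1})\varphi_{t_{i-1}}}\;\phi_t^\circ,\qquad\phi_t^\circ=S(t-t_{i-1})\chi_2\phi^y_{t_{i-1}} .
\]
The function $n$ is independent of $V_1$ on $[t_i,t_{i+1}]$. Use $|e^{ik\cdot y}-1|\le|k||y|$ in the spectral representation of the variance, and Schur's test in time. We get
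\[
\E\{|\zeta_i|^2\,|\,\calG_{i-1}\}\le C|y|^2\ell^{2H-1}\int_{t_i}^{t_{i+1}}\!\!\iint(-\Delta R)(x-x')\,n_t(x)\overline{n_t(x')}\,dx\,dx'\,dt .
\]
Now $\|n_t\|_{L^1}\le1$ and $\|n_t\|_{L^1(Q)}\le c(\phi_t^\circ)$ for every unit cube. So the double integral is at most $Cc(\phi_t^\circ)$. By Lemma \ref{short}(a), $\E c(\phi_t^\circ)\le\E c(\phi_t^y)+Cu^\eps\ell^H$. Since $u^{\beta-2}\ell^{2H-1}\le u^\delta$, \eqref{nonconc} yields
\[
\sum_i\E|\xi_i|^2\le C\jb{uy}^6u^{\delta-\alpha}\big(u^{-2\delta}+u^{2\eps}\ell^H\big)\le C\jb{uy}^6u^{-3\alpha}.
\]
Together with \eqref{drift}, this proves \eqref{goal}.
\end{proof}

\section{Back to the long-time limit}\label{back}

Proposition \ref{dynkin} says nothing about bounded momenta. A qualitative statement is enough there.

\begin{lemma}\label{escape}
For every $K$, $\ T^{-1}\int_0^T\E\|\un(|p|\le K)\Psi(t)\|^2dt\to0$ as $T\to\infty$.
\end{lemma}

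\begin{proof}
Use the trivial splitting and let $\vartheta_t$ be the time shift of the noise. The formula $\mathcal U_tA=U(t,0)^*\vartheta_t(A)U(t,0)$ defines a measurable unitary group on $L^2(\calM)$. With $\Pi=\un(|p|\le K)$, the integrand equals $\jb{|\hat\Psi_0|^2(p),\mathcal U_t\Pi}$. By the mean ergodic theorem, the averages of $\mathcal U_t\Pi$ over $[0,T]$ and over $[-T,0]$ converge to the same invariant element $A$. We must show that $A=0$.

The kernel of $A$ is measurable both with respect to the noise on $t>0$ and with respect to the noise on $t<0$. The corresponding Gaussian subspaces of $L^2(|\omega|^{1-2H}d\omega)\otimes L^2(\rho\,dk)$ meet only at zero. Indeed, convergence in the first factor implies convergence in $\calS'(\Rm)$, so a common element of that factor is the Fourier transform of a distribution supported at $t=0$. It is a polynomial, and no non-zero polynomial lies in $L^2(|\omega|^{1-2H}d\omega)$. The tensor powers of the two subspaces then also meet only at zero. By the chaos expansion $A$ is deterministic, so $A=g(p)$ with $g\in L^2$.

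Invariance now reads $[U(t,0),g(p)]=0$. By Lemma \ref{short}(a), $\|[I_1,g(p)]\|_2=O(t^{2H})$ as $t\to0$. On the other hand,
\[
\|[I_1,g(p)]\|_2^2=\iint\rho(k)|g(p+k)-g(p)|^2\,G_t\big(k\cdot p+|k|^2/2\big)dk\,dp,
\]
where
\begin{equation}\label{defG}
G_t(\omega)=\int_0^t\!\!\int_0^t\gamma(r-r')e^{i\omega(r-r')}dr\,dr' .
\end{equation}
Since $t^{-2H}G_t\to1$ boundedly, Plancherel's formula gives $\int(R(0)-R(x))|\check g(x)|^2dx=0$. But $R(x)<R(0)$ for $x\ne0$, so $g=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}.} \emph{Step 1: the modulus of the momentum.} Let $M_n(t)=(\Psi(t),|p|^{n\beta}\Psi(t))$ and $f_n(p)=|p|^{n\beta}(\chi_0(p/2)-\chi_0(p))$. For $n\ge1$ and $K\ge1$,
\[
|p|^{n\beta}=|p|^{n\beta}\chi_0(p/K)+\sum_{u=K,2K,4K,\dots}u^{n\beta}f_n(p/u).
\]
For each piece $F$ we bound, in $L^1(\Omega)$ and uniformly in $t\le T$, the quantity
\[
(\Psi(t),F\Psi(t))-(\Psi_0,F\Psi_0)-\int_0^t(\Psi(s),(LF)\Psi(s))\,ds .
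\]
For the first piece, $F$ and $LF$ are bounded with compact support, and Lemma \ref{escape} gives $o(T)$. Let $u_*=T^{1/\theta}$ with $\theta<\beta$. For $u>u_*$, Proposition \ref{conf}(i) and $\Psi_0\in\calS$ give $\E\|\un(u\le|p|\le4u)\Psi(t)\|^2=O(u^{-\infty})$. These pieces contribute $O(1)$ in total. By Proposition \ref{dynkin}, the others contribute at most
\[
C\sum_{K\le u\le u_*}u^{n\beta-\alpha/3}\big(1+Tu^{-\beta}\big)\le Cu_*^{n\beta-\alpha/3}+CTK^{-\alpha/3},
\]
with $C$ independent of $K$. The first term is $o(T^n)$ if $\theta$ is close to $\beta$. Let $T\to\infty$ and then $K\to\infty$. By \eqref{Lpow},
\[
\sup_{t\le T}\E\Big|M_n(t)-an\beta\big(d+(n-1)\beta\big)\int_0^tM_{n-1}(s)\,ds\Big|=o(T^n).
\]
Since $M_0=1$, induction gives
\begin{equation}\label{mom}
\sup_{t\le T}\E\Big|M_n(t)-(a\beta^2t)^n\frac{\Gamma(n+d/\beta)}{\Gamma(d/\beta)}\Big|=o(T^n).
\end{equation}
After division by $t^n$, the limits are the moments of $|p|^\beta$ under $f_*$. This is a Gamma law, which its moments determine. The method of moments gives (i) in probability for bounded radial $g$. Uniform integrability from \eqref{mom} extends it to $L^1(\Omega)$ and to radial $g$ of polynomial growth. Setting $\Lambda=T^{1/\beta}$, Lemma \ref{pos} and \eqref{mom} also give, for $T\ge1$,
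\begin{equation}\label{xmom}
\sup_{t\le T}\E\big\||x|^n\Psi(t)\big\|^2\le C_n(T\Lambda)^{2n}.
\end{equation}

\medskip
\emph{Step 2: the kinetic equation.} Let $d\ge2$, and let $f\in C_c^\infty(\Rm^d)$ be constant near $0$. Proposition \ref{dynkin} extends to such $f$. Indeed, its left-hand side vanishes for $F=1$, we have $\chi_0=1-\sum_{i\ge0}f_0(2^{-i}\cdot)$, and the errors at the scales $2^iu$ are summable.

Fix $\xi\in\Rm^d$, and let $\eta=\xi/(T\Lambda)$ and $\psi_t=e^{-i\eta\cdot x}\Psi(t)$. Duhamel's formula reads
\[
\psi_t=U(t,0)\psi_0-i\int_0^tU(t,s)\sigma_s\,ds,\qquad\sigma_s=\big(\eta\cdot p+|\eta|^2/2\big)\psi_s .
\]
By \eqref{mom}, $\E\|\sigma_s\|^2\le CT^{-2}$ for $s\le T$. Apply Proposition \ref{dynkin} with $u=\Lambda$ to $\psi_0$ and to each $\sigma_s/\|\sigma_s\|$. With $F=f(p/\Lambda)$ we obtain, for $t\le T$,
\[
(\psi_t,F\Psi(t))=(\psi_0,F\Psi_0)+\int_0^t\big(\psi_s,(LF+i\eta\cdot p\,F)\Psi(s)\big)ds+o(1),
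\]
uniformly in $L^1(\Omega)$.

Let $\mu_t^T$ be $\mathcal W_{Tt}$ in the variables $(x/(T\Lambda),p/\Lambda)$, convolved with the Gaussian of variance $\hbar/2$ in each coordinate, $\hbar=1/(T\Lambda^2)$. This is the Husimi measure \cite{LP}. It is a probability measure, and its marginals are the rescaled densities $|\Psi|^2$ and $|\hat\Psi|^2$ convolved with Gaussians of the same variance. For $\Phi=e^{i\xi\cdot x}f(p)$, the integral $\mu_t^T(\Phi)$ differs from $(\psi_{Tt},F\Psi(Tt))$ by a deterministic $O(\sqrt\hbar)$. Since $T\,LF=(Lf)(p/\Lambda)$, we get with $\mathcal L=p\cdot\nabla_x+L$
\begin{equation}\label{kin}
\mu_t^T(\Phi)=\Phi(0,0)+\int_0^t\mu_s^T(\mathcal L\Phi)\,ds+o(1)\quad\text{in }L^1(\Omega),\text{ uniformly in }t\in[0,1].
\end{equation}

\medskip
\emph{Step 3: passing to the limit.} Take a countable family of pairs $(\xi,f)$ that is dense for the $C^2$ norm of $f$, for each rational bound on the support and on the region where $f$ is constant. From any sequence $T\to\infty$, extract a subsequence along which, almost surely, the errors in \eqref{kin} for this family and the rescaled errors in \eqref{mom} tend to zero at $t=1$ and in $L^1(0,1)$. Fix such a realization. By Lemma \ref{pos}, the measures $\mu_t^Tdt$ and $\mu_1^T$ are tight. Let $(\mu_t\,dt,\mu_*)$ be any limit point. For almost every $t$, the law of $|p|/t^{1/\beta}$ under $\mu_t$ is that of $|p|$ under $f_*$. As $2H<2\le d$ and $2H<\beta$,
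\begin{equation}\label{integ}
\int_0^1\mu_t\big(|p|+|p|^{-2H}\big)dt<\infty .
\end{equation}
Equation \eqref{kin} holds without error for $\mu_t$ at almost every $t$, and for $\mu_*$ at $t=1$.

It extends to all $f\in C_c^\infty(\Rm^d)$. To see this, let $f_\eps=f(0)+(f-f(0))(1-\chi_0(p/\eps))$. Then $|Lf_\eps|\le C|p|^{-2H}$ and $Lf_\eps\to Lf$ away from $0$, so \eqref{integ} allows dominated convergence. By Fourier integration in $\xi$ and density, the equation holds for all $\Phi\in C_c^2(\Rm^{2d})$.

We now use the superposition principle \cite[Remark 2.3 and Theorem 2.5]{T}. It states that a probability-valued weak solution of a Fokker--Planck equation, whose Borel coefficients are integrable against $\mu_t\,dt$, has a narrowly continuous version, and that this version is the family of marginals of a continuous solution of the martingale problem. By \eqref{integ}, we get a weak solution of \eqref{SDE} such that $(X_1,P_1)$ has law $\mu_*$. We prove in section \ref{uniq} that this solution is unique in law and that $P_1$ is isotropic. Thus $\mu_*$ depends neither on the realization nor on the subsequences, and $\mu_1^T\to\mu_*$ narrowly in probability.

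The integrals of $\Phi\in\calS$ against $\mu_1^T$ and against the rescaled Wigner function differ by a deterministic $O(\hbar)$. With \eqref{mom} and \eqref{xmom}, this gives the limits in (ii), the remaining cases of (i), and $\E|X_1|^2<\infty$. Finally, by uniqueness, $X_t$ has the law of $t^{1+1/\beta}X_1$. If $X_1$ vanished almost surely, so would $X$ and $P$, which is absurd. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{exist}}

Mollify $V$ in time with a non-negative compactly supported kernel of width $\eta$, and cut it off smoothly to $|k|\le1/\eta$. Write the result as $\int e^{ik\cdot x}\hat V^\eta(t,dk)$. The term $I_n^\eta$ is an integral of products of the unitaries $e^{ik_i\cdot(x+(r_i-s)p)}$. On bounded time intervals, these have norm at most $C\jb{k_i}^N$ on $\Sigma^N$.

For even $q$, Wick's formula writes $\E\|I_n^\eta\Psi_0\|_{\Sigma^N}^q$ as a sum over at most $(qn)^{qn/2}$ pairings. Bound the operators by their norms and integrate in $k$. What remains is non-negative, and after summation over the pairings it is symmetric in the times. We may therefore replace each simplex by a cube and divide by $n!$. Each pair of times then contributes at most $|t-s|^{2H}$, so
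\begin{equation}\label{wick0}
\|I_n^\eta\Psi_0\|_{L^q(\Omega,\Sigma^N)}\le\frac{(C\sqrt n\,|t-s|^H)^n}{n!}\|\Psi_0\|_{\Sigma^N}.
\end{equation}
In an increment from $t$ to $t'$, one time in each simplex lies in $[t,t']$. The same argument bounds it by $|t'-t|^H(C\sqrt n)^n\|\Psi_0\|_{\Sigma^N}/(n-1)!$. Both bounds are summable in $n$, and the sum solves the mollified equation.

The mollified covariances converge to $\gamma$ in $L^1_{\rm loc}$. So Wick's formula shows that $\E(I_n^\eta\Psi_0,I_n^{\eta'}\Psi_0)_{\Sigma^N}$ has a limit as $\eta,\eta'\to0$, and each term converges in $L^2(\Omega,\Sigma^N)$. By Kolmogorov's criterion and interpolation, the solutions converge in probability in the $\nu$-H\"older norms with values in $\Sigma^N$, for all $N$ and $\nu<H$. Likewise $\jb x^{-d}B^\eta\to\jb x^{-d}B$ in these norms with values in $H^N(\Rm^d)$. Since $\nu>\frac12$ is allowed, the Young integral passes to the limit and \eqref{SSE} holds.

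The chain rule for Young integrals shows that the $L^2$ norm of any solution in this class is constant. This gives uniqueness. The solution map extends from a countable dense set of data to an isometry, and the backward equation provides its inverse. Conservation of the distance between two solutions gives $U(t,s)U(s,r)=U(t,r)$.

\subsection{Proof of Lemma \ref{pos}}

Let $Y$ and $Q$ be corresponding components of $x-tp_0$ and $p-p_0$. The noise commutes with $Y$, so
\[
\frac d{dt}\|Y^n\Psi\|^2=2n\Re(Y^n\Psi,Y^{n-1}Q\Psi).
\]
The harmonic oscillator bound $\|Y^{n-1}Q\Psi\|\le C(\|Y^n\Psi\|+\|Q^n\Psi\|)$, optimized over dilations, gives $\|Y^{n-1}Q\Psi\|\le C\|Y^n\Psi\|^{1-1/n}\|Q^n\Psi\|^{1/n}$. Hence $\frac d{dt}\|Y^n\Psi\|^{1/n}\le C\|Q^n\Psi\|^{1/n}$. We integrate and sum over the components.

\subsection{Proof of Lemma \ref{ibp}}

By density we may take $\varphi,\phi\in\calS$ deterministic and test against a bounded $\calG$-measurable variable $\Xi$. We may also mollify the noise, because the propagators converge strongly in probability and the time covariances converge in $L^1_{\rm loc}$. Then
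\[
\partial_t(\varphi_t,\phi_t)=-i\big(\varphi_t,(V_j(t,x+y)-V_j(t,x))\phi_t\big)=-i\int\hat V_j(t,dk)(e^{ik\cdot y}-1)(\varphi_t,e^{ik\cdot x}\phi_t).
\]
Gaussian integration by parts replaces $\hat V_j(t,dk)$ by $\rho(k)dk$ times the derivative with respect to $V_j(s,x)$ in the direction $\gamma_j(t-s)e^{-ik\cdot x}$, extended complex-linearly. For $t\in[t_1,t_2]$, the variable $\Xi$ is invariant in these directions. By Duhamel's formula, the derivative of $(\varphi_t,e^{ik\cdot x}\phi_t)$ is
\[
\int_{t_0}^t\gamma_j(t-s)\Big[-ie^{-ik\cdot y}\big(\varphi_t,U^y(t,s)^{(k)}\phi_s\big)+i\big(U(t,s)^{(-k)}\varphi_s,\phi_t\big)\Big]ds .
\]
Multiply by $-i(e^{ik\cdot y}-1)\rho(k)$, integrate in $k$, and change $k$ to $-k$ in the second term. The result is $b_t$.

\subsection{Proof of Lemma \ref{short}}

Let $A=I_{n'}^*I_n[w]$. Here each noise factor is $V$, $V_1$ or $V_2$, and $I_n[w]$ carries a deterministic weight $w(r,k)$ with $|w|\le w_0\prod_i\jb{k_i}^N$. We first take a mollified noise and a bounded compactly supported $g$, so that all momenta are bounded, and then pass to the limit.

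Expand $\|Ag(p)\|_q^q$ by Wick's formula. In each pairing the wave vectors sum to zero. So the product of the exponentials and of the $q$ factors $g,\bar g$ is a Fourier multiplier. Its modulus is a product of $q$ translates of $|g|$, and its trace is at most $\|g\|_{L^q}^q$. The argument leading to \eqref{wick0} now gives
\[
\|Ag(p)\|_q,\ \|g(p)A\|_q\le w_0\|g\|_{L^q}\frac{(C\sqrt{n+n'}\,h^H)^{n+n'}}{n!\,n'!}.
\]
This remains summable after multiplication by $C^n$. Taking $w=1$ gives (a). For (b), note that $\calE^k=S^{(k)}\sum_{n\ge1}(I_n^{(k)}-I_n)$. This corresponds to the weight $\exp(-i\sum_i(r_i-s)k\cdot k_i)-1$, with $w_0=nh|k|$. For (c), expand $V=V_1+V_2$ in each factor; then $J$ multiplies by the sum of the wave vectors of the factors $V_2$. For (d), write $U^*U^y-1=U^*(U^y-U)$. The weight is $e^{iy\cdot k'}-1$, with $k'$ the sum of the wave vectors of the factors $V_j$, and $w_0=n|y|$.

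For (e), write $e^{ik\cdot(x+rp)}=e^{ik\cdot x}e^{ir(k\cdot p+|k|^2/2)}$ and integrate in time before taking absolute values. Let $p\in\operatorname{supp}g$ be the variable of the trace, and let $\bar k$ be the product of the $\jb{k_i}$ over all pairs. A pair with wave vector $k$ contributes
\[
\Big|\int_0^h\!\!\int_0^h\gamma(r-r')e^{i(\omega r-\omega'r')}dr\,dr'\Big|\le G_h(\omega)^{1/2}G_h(\omega')^{1/2},\qquad|\omega|,|\omega'|=|k\cdot p|+O(\bar k^2),
\]
with $G_h$ as in \eqref{defG}. The integrals $\int_0^{h'}\gamma(r)\cos(\omega r)dr$ are $O(|\omega|^{1-2H})$ uniformly in $h'$, so $G_h(\omega)\le C\jb\omega^{1-2H}$. The pair thus contributes at most $C\bar k^2\jb{k\cdot p}^{1-2H}$. As $2H-1<1$, we have $\int\rho(k)\jb k^q\jb{k\cdot p}^{1-2H}dk\le Cu^{1-2H}$. There are $q/2$ pairs, and the integral in $p$ gives a factor $Cu^d$.

\subsection{Uniqueness in law for \eqref{SDE}}\label{uniq}

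Let $P$ be a solution in a filtration $(\mathcal F_t)$. It spends no time at $0$. Set $e_t=P_t/|P_t|$, $W^0=\int e\cdot dW$ and $W^\perp=\int(1-e\otimes e)dW$. Since $\beta>2$, It\^o's formula applies to $Z=|P|^\beta$ and gives
\[
dZ=a\beta d\,dt+\beta\sqrt{2aZ}\,dW^0 .
\]
So $Z$ is a multiple of a squared Bessel process of dimension $2d/\beta$. It is a measurable function of the Brownian motion $W^0$ \cite[Chapter XI]{RY}.

Every bounded function of $W^0$ is a constant plus a stochastic integral against $W^0$, and $W^\perp$ is orthogonal to $W^0$. Hence $W^\perp$ remains a martingale in the filtration $\mathcal F_t'=\mathcal F_t\vee\sigma(W^0)$. Let $Y$ be a spherical harmonic with $-\Delta_{\mathbb S^{d-1}}Y=\lambda Y$, $\lambda>0$. Where $Z>0$, the process $Y(e_t)$ has drift $-\kappa\lambda Z_t^{-1}Y(e_t)$, and its martingale part is an integral against $W^\perp$. On the $\mathcal F_0'$-measurable event that $Z>0$ on $[s,t]$, we therefore have
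\begin{equation}\label{ang}
\E\{Y(e_t)\,|\,\mathcal F_s'\}=Y(e_s)\exp\Big(-\kappa\lambda\int_s^t\frac{dr}{Z_r}\Big).
\end{equation}

Otherwise, let $t_*$ be the last zero of $Z$ before $t$; almost surely $t_*<t$. Let $z(h)$ be the maximum of $Z$ on $[t_*,t_*+h]$. Write the martingale part of $Z$ as a time-changed Brownian motion. L\'evy's modulus of continuity gives, for small $h$,
\[
z(h)\le Ch+C\sqrt{hz(h)\log(1/(hz(h)))},\qquad\text{whence}\qquad z(h)\le Ch\log(1/h).
\]
So $\int_{t_*}^tZ_r^{-1}dr=\infty$. Using \eqref{ang} from rational times decreasing to $t_*$, we find $\E\{Y(e_t)|\mathcal F_s'\}=0$ on this event.

These formulas determine the finite-dimensional laws of $e$ given $Z$, and hence the law of $(X,P)$. With $s=0$, they also show that $e_1$ is uniform on the sphere and independent of $Z$.

\end{document}
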